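\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\NN{{\mathbb N}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\bA{{\mathbf A}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{On Drazin inverses of block matrices and the Campbell--Meyer problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
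\maketitle

\begin{abstract}
We answer in the negative the problem of Campbell and Meyer on the
Drazin inverse of a $2\times2$ block matrix. We first define a broad
notion of formula in the blocks, and construct a regular ring of matrix
sequences that no such formula can leave. We then determine all the
block patterns whose Drazin inverse has a formula, and prove similar
negative results for sums and products.
\end{abstract}

Mary \cite{Mary} showed that the group, Moore--Penrose and Drazin
inverses of $a$ are its outer inverses in the $\cH$-classes of $a$, of
$a^*$ and of a high power of $a$. In the first two cases the class is
known in advance. In the third it depends on the index of $a$, which
is hard to control when $a$ is built from simpler pieces.
In 1979 Campbell and Meyer \cite{CM} asked for a representation of the
Drazin inverse of
$$M=\begin{pmatrix}A&B\\ C&D\end{pmatrix}$$
in terms of the blocks. Campbell \cite{Campbell} raised the
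anti-triangular case, which governs singular differential equations of
second order. For the Moore--Penrose inverse such a representation is
known \cite{HM}. For the Drazin inverse, formulas have been found for
triangular matrices (\cite{MR}, \cite{HS}), for bipartite matrices
\cite{COD}, and under many algebraic conditions on the blocks (for
instance \cite{CD}, \cite{PH}, \cite{ZMG}); see \cite{MMMP} for recent
work on the index. The general problem has remained open, as has its
analogue for a sum (\cite{Drazin}, \cite{HWW}). The closest negative
result we know is the example of Ced\'o and Rowen \cite{CR} of a strongly
$\pi$-regular ring whose $2\times2$ matrix ring is not strongly
$\pi$-regular. It excludes a formula valid in all rings, but does not
decide the problem for complex matrices.

We prove that no formula exists. The problem was posed informally, so
we have to say what a formula is. We allow sums, products, adjoints,
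Moore--Penrose inverses, Drazin inverses of matrices of the size of one
block, and arbitrary scalars, nested in any way. The length of the
computation may depend arbitrarily on the indices of the block-size
matrices met along the way. Such a formula cannot even produce a matrix
with the same rank as $M^D$. When the scalars depend only on the size,
it does not help either to finish with an arbitrary continuous
operation, such as a polynomial whose length grows with the size. Some
restriction is of course necessary: $M^D$ is a polynomial in $M$ with
coefficients depending on $M$, and $M^D=M^{2n}(M^{4n+1})^+M^{2n}$ for
blocks of size $n$. More generally, for every pattern of zero blocks, we
compute the least size of the Drazin inverses that a formula must use
(theorem \ref{main}).

The first section contains the definitions. In the second we construct
the test matrices and prove the bound on indices on which everything
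rests. The third gives the classification of patterns, the answers to
the problems above, and a consequence for regular rings.

\section{Preliminaries}

Matrices are complex unless otherwise stated, and $M_s(R)$ is the ring
of $s\times s$ matrices over a ring $R$.

\subsection*{Generalized inverses}

In a semigroup $S$, an element $b$ is the inverse of $a$ \emph{along}
$d$ if $bad=d=dab$ and $b\in dS\cap Sd$. Equivalently, $bab=b$ and
$b\,\cH\,d$; such an element is unique \cite{Mary}. If $(dad)^-$ is any
inner inverse of $dad$, then
\begin{equation}\label{along}
b=d\,(dad)^-\,d.
\end{equation}
Indeed, if $b=dx=x'd$, then $d=x'dad=dadx$, and the right-hand side is
$x'dadx=b$.

The index $\ind X$ of a square matrix is the least $\nu\ge0$ with
$\rank X^\nu=\rank X^{\nu+1}$. It is also the multiplicity of $0$ in the
minimal polynomial, and the order of the pole of $(\lambda-X)^{-1}$ at
$0$. The Moore--Penrose inverse $X^+$ is the inverse of $X$ along $X^*$,
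and the Drazin inverse $X^D$ is its inverse along $X^\nu$ for
$\nu\ge\ind X$ \cite{Mary}. Hence the classical identity
\begin{equation}\label{power}
X^D=X^\nu(X^{2\nu+1})^+X^\nu\qquad(\nu\ge\ind X).
\end{equation}
The rank of $X^D$ is the number of nonzero eigenvalues of $X$, with
multiplicities. Minimal polynomials show that $\ind X\le j\ind X^j$ for
$j\ge1$, that $\ind BC\le\ind CB+1$, and that the index of a block
triangular matrix is at most the sum of those of its diagonal blocks.

A ring is \emph{regular} if each element has an inner inverse, and
\emph{strongly $\pi$-regular} if each element has a Drazin inverse.
Matrix rings over a regular ring are regular (Theorem 1.7 in
\cite{Goodearl}).

\subsection*{Formulas}

Fix $m$. An \emph{input} of size $n$ is a tuple $\bA=(A_1,\dots,A_m)$ of
$n\times n$ matrices. We consider functions that assign an $n\times n$
matrix to each input of size $n$, for all $n$. Operations on them are
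pointwise, and a matrix of functions is evaluated as a block matrix.

\begin{definition}\label{formula}
Let $k\ge0$. The set $\cF_k$ of \textbf{formulas of order $k$} is the
smallest set of functions with the following properties.
\begin{enumerate}
\item[(F1)] It contains $A_1,\dots,A_m$, and $c(\bA)I$ for every
complex-valued function $c$ of the input.
\item[(F2)] It is closed under sums, products and adjoints, and
$X^+\in M_s(\cF_k)$ for all $s$ and all $X\in M_s(\cF_k)$.
\item[(F3)] If $X\in M_k(\cF_k)$, then $X^D\in M_k(\cF_k)$.
\item[(F4)] If $X\in M_k(\cF_k)$ and $f_0,f_1,\dots$ is any sequence in
$\cF_k$, then the function $\bA\mapsto f_{\ind X(\bA)}(\bA)$ is in $\cF_k$.
\end{enumerate}
For $k=0$ the last two rules are void. We write $\cF_k^0$ for the set
obtained when $c$ in (F1) may depend only on $n$.
\end{definition}

Rule (F1) provides traces, determinants, eigenvalues and distinctions
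between finitely many cases. Rule (F4) provides sums, products and
recursions whose length is a function of indices. Rules (F3) and (F4)
apply to matrices with fewer than $k$ block rows, by adding identity
blocks. By (\ref{along}), the inverse of one formula along another is a
formula if it always exists. By (\ref{power}), (F3) follows from the
other rules, so we need not consider it in inductive proofs.

\begin{example}
By \cite{MR} and \cite{HS}, the Drazin inverse of
$\left(\begin{smallmatrix}A&B\\0&C\end{smallmatrix}\right)$ is
$\left(\begin{smallmatrix}A^D&S\\0&C^D\end{smallmatrix}\right)$, where
\begin{align*}
S={}&\sum_{i<\ind C}(A^D)^{i+2}BC^i(I-CC^D)\\
&+\sum_{i<\ind A}(I-AA^D)A^iB(C^D)^{i+2}-A^DBC^D.
\end{align*}
This is a formula of order $1$. We read the Campbell--Meyer problem as
asking for a formula of order $1$ when no block is zero.
\end{example}

\subsection*{Patterns}

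A \emph{pattern} is a directed graph $\Gamma$ on $\{1,\dots,r\}$, with
loops allowed and no multiple edges. The $r\times r$ block matrix
$M_\Gamma$ has an independent block $A_l$ in position $(a,b)$ for each
edge $(a,b)$, and zeros elsewhere.

Let $H$ be a strongly connected component of $\Gamma$ that contains a
cycle. Let $p(H)$ be the greatest common divisor of the lengths of its
cycles, and $\rho(H)$ the largest number of vertices covered by
vertex-disjoint cycles of $H$. The \emph{width} of $\Gamma$ is the integer
$$w(\Gamma)=\max_H\frac{\rho(H)}{p(H)},$$
with $w(\Gamma)=0$ if $\Gamma$ has no cycle.

\section{A regular ring of matrix sequences}

Let $z=(z_0,\dots,z_m)$, let $\Omega$ be an algebraic closure of
$\CC(z)$, and let $\partial$ be the extension of $\partial/\partial z_1$
to $\Omega$. The degree of a rational function is the larger of the
degrees of its numerator and denominator.

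\begin{definition}\label{separated}
Let $U=U_0+z_1U_1+\dots+z_mU_m$, where $U_l\in M_r(\QQ)$ and $U_1$ is a
matrix unit. We say that $U$ is \textbf{separated of width $w\ge1$} if
$$\det(\lambda-U)=\lambda^eQ(\lambda^p)$$
for some $e\ge0$, $p\ge1$ and some monic polynomial $Q(y)$ of degree $w$
such that:
\begin{enumerate}
\item $Q$ is irreducible over $\CC(z)$, and $\partial Q(0)\neq0$;
\item any two of the roots $\theta_1,\dots,\theta_w\in\Omega$ of $Q$ are
algebraically independent over $\CC$.
\end{enumerate}
\end{definition}

Throughout this section $U$ is separated of width $w$, and
$$M(\bA)=U_0\otimes I+U_1\otimes A_1+\dots+U_m\otimes A_m.$$
We shall take diagonal inputs and perturb $A_1$ by a matrix of rank one,
as in pole placement, so that $M$ acquires many new zero eigenvalues.
The perturbation will be generic subject to this requirement.

\subsection*{The test inputs}

Since $z_1$ occurs in one entry of $U$, we have $Q=Q_0+z_1Q_1$ with
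$Q_0,Q_1$ free of $z_1$, $\deg Q_1<\deg Q_0=w$ and $Q_1(0)\ne0$. By
irreducibility $Q_1(\theta_a)\neq0$, so differentiating $Q(\theta_a)=0$
gives $\partial\theta_a\ne0$. Define $P_j\in\QQ(z)$ by
$z_0\,\partial Q/Q=\sum_{j\ge0}P_jy^j$. Then
\begin{equation}\label{Pj}
P_j=\sum_{a=1}^w\omega_a\theta_a^{-j},\qquad
\omega_a=z_0\,\partial\theta_a/\theta_a\neq0,
\end{equation}
and $Q(0)^{j+1}P_j$ is a polynomial of degree at most $r(j+1)+1$.

The function $\eta=Q_0/Q_1$ of $y$ is nonconstant and regular at $0$. Let
$\kappa\ge1$ be the order of $\eta(y)-\eta(0)$ at $0$, and put
$u=(z_1+\eta(0))^{-1}$. Then
$$\sum_jP_jy^j=\frac{z_0}{z_1+\eta(y)}
=z_0\sum_{i\ge0}\bigl(\eta(0)-\eta(y)\bigr)^iu^{i+1}.$$
So $P_0=z_0u$. For $j\ge1$, $P_j$ is a polynomial in $u$ with
coefficients free of $z_1$; it is divisible by $u^2$ and has degree at
most $1+j/\kappa$, with equality when $\kappa$ divides $j$.
From now on $N$ runs over the positive multiples of $\kappa$, and
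$$L_N=\operatorname{span}_\CC(P_1,\dots,P_{N-1}).$$
We have just seen that $P_0\notin L_N$, $P_N\notin L_N$ and
$\dim L_N\to\infty$.

Let $\sigma(\delta)$ be the number of monomials in $z$ of degree at most
$\delta$. Put $\delta_N=r(N+1)^2$ and $n=2\sigma(\delta_N)$; note that
$n>2pN$. Given points $\xi_1,\dots,\xi_n$, we identify a rational
function defined at these points with its vector of values. We use the
bilinear pairing $\langle g,x\rangle=\sum_ig_ix_i$ on $\CC^n$.

\begin{lemma}\label{points}
There are $\xi_1,\dots,\xi_n\in\RR^{m+1}$ and $\mu\in(0,\infty)^n$ with
the following properties, where $F_0$ is the field generated by the
coordinates of the $\xi_i$.
\begin{enumerate}
\item These coordinates are algebraically independent over $\QQ$. A
nonzero complex polynomial of degree at most $\delta$ vanishes at fewer
than $\sigma(\delta)$ of the points.
\item $\mu$ lies in $\Lambda=L_N^\perp\subset\CC^n$, and
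$\trdeg(F_0(\mu)/F_0)=\dim\Lambda$.
\item $\langle P_0,\mu\rangle\ne0$ and $\langle P_N,\mu\rangle\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis of $L_N$ among the $P_j$, and $n/2$ real points, off the
zeros of $Q(0)$, on which this basis stays independent. Add their images
under $z_0\mapsto-z_0$. Each $P_j$ is odd in $z_0$, so $(1,\dots,1)$ is
orthogonal to $L_N$. These linear equations have full rank, hence they
keep a positive solution when the points move slightly. Move the points
so that their coordinates become algebraically independent. The
determinant of the values of the monomials of degree at most $\delta$ at
any $\sigma(\delta)$ of the points is a nonzero integer polynomial in the
coordinates. This proves 1.

The space $\Lambda$ has a basis over the countable field $F_0$. Take a
positive $\mu\in\Lambda$ whose coordinates in that basis are
algebraically independent over $F_0$. This gives 2. By 1, evaluation is
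injective on the span of $P_0,\dots,P_N$. So $P_0$ and $P_N$ give nonzero
linear forms on $\Lambda$, defined over $F_0$, and 3 follows.
\end{proof}

Let $T_l$ be the diagonal matrix of the values of $z_l$ at the points. Put
$$v=(\sqrt{\mu_1},\dots,\sqrt{\mu_n})^T,\qquad J=vv^T,\qquad
\gamma=-1/\langle P_0,\mu\rangle.$$
The \emph{test input} is
$$\bA_N=(T_1+\gamma T_0J,\;T_2,\dots,T_m).$$
For another positive vector $\mu'$, we define $J'$ and $\bA_N(\mu')$ in
the same way, keeping the same $\gamma$. We have
$\tr((\lambda-U)^{-1}U_1)=-(\partial Q/Q)(\lambda^p)$, so the determinant
formula for a perturbation of rank one gives
\begin{equation}\label{charpoly}
\det\bigl(\lambda-M(\bA_N(\mu'))\bigr)=
\Bigl(1+\gamma\sum_{j\ge0}\langle P_j,\mu'\rangle\lambda^{pj}\Bigr)
\prod_{i=1}^n\det\bigl(\lambda-U(\xi_i)\bigr).
\end{equation}
The product has order $en$ at $\lambda=0$. For $\mu'=\mu$ the first
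factor has order $pN$. Therefore
\begin{equation}\label{rankM}
\rank M(\bA_N)^D=(r-e)n-pN.
\end{equation}

\subsection*{The ring}

We now work with sequences indexed by $N$, and usually omit the index.
\emph{Bounded} means bounded independently of $N$.

Let $\Delta$ be the set of sequences of diagonal $n\times n$ matrices $a$
such that $a_i=g(\xi_i)$ for all but boundedly many $i$, where
$g\in\CC(z)$ may depend on $N$ but has bounded degree. By lemma
\ref{points}, the numerator and denominator of a nonzero such $g$ vanish
at boundedly many $\xi_i$. Hence $\Delta$ is a ring, closed under
adjoints and Moore--Penrose inverses. It contains all scalar sequences.

Let $\cI$ be the set of finite sums of sequences $bJc$ with
$b,c\in\Delta$, and put
$$R=\Delta+\cI.$$
Since $JcJ=\langle c,\mu\rangle J$, this is a ring with involution, and
$\cI$ is an ideal. It contains the blocks of the test inputs. Regular
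rings built from a field and from operators of finite rank go back to
Bergman (see \cite{Goodearl}); compare also \cite{CL}.

A \emph{symbol} of $X\in M_s(R)$ is a sequence of matrices
$V\in M_s(\CC(z))$ of bounded degree whose entries represent, as above,
those of some $Y\in M_s(\Delta)$ with $X-Y\in M_s(\cI)$.

\begin{lemma}\label{ring}
Let $X\in M_s(R)$.
\begin{enumerate}
\item $X^+\in M_s(R)$.
\item $\rank X\neq\rank M(\bA_N)^D$ for all large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $x=\sum_{l\le d}b_lJc_l\in\cI$. Write $x=BC$, where $B$ has columns
$b_lv$ and $C$ has rows $v^Tc_l$. By (\ref{along}), $x^+=C^*\Theta B^*$
for some sequence of complex $d\times d$ matrices $\Theta$. So
$x^+\in\cI$. Now let $t=a+x$ with $a\in\Delta$. Then $t-ta^+t$ lies in
$\cI$, so it has an inner inverse $y\in R$, and
$a^++(I-a^+t)y(I-ta^+)$ is an inner inverse of $t$. Thus $R$ and $M_s(R)$
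are regular. By (\ref{along}) again,
$X^+=X^*(X^*XX^*)^-X^*\in M_s(R)$.

2. Let $V$ be a symbol of $X$. Lemma \ref{points}, applied to a nonzero
minor of maximal size if $V\ne0$, shows that $\rank V(\xi_i)=\rank V$ for
all but boundedly many $i$. Elements of $M_s(\cI)$ have bounded rank. So
$\rank X$ is at bounded distance from a multiple of $n$. For the number
(\ref{rankM}) this distance is $pN$.
\end{proof}

\subsection*{Bounded indices}

The next lemma is a Wronskian argument. We write $E\,\CC[\beta]$ for the
$\CC$-span of the products of elements of $E$ and of $\CC[\beta]$.

\begin{lemma}\label{wronski}
Let $\alpha,\beta_1,\dots,\beta_s\in\Omega$, $s\geq 1$, with $\alpha$
transcendental over each $\CC(\beta_l)$. Let $E\subset\Omega$ be a
$\CC$-subspace of dimension at most $u$. Then the dimension of
$$\Bigl\{q\in\CC[y]:\ q(\alpha)\in\sum_{l=1}^sE\,\CC[\beta_l]\Bigr\}$$
is at most a finite number that depends only on $s$ and $u$.
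\end{lemma}

\begin{proof}
For each $l$ choose a derivation $\partial_l$ of $\Omega$ that vanishes on
$\CC(\beta_l)$ and satisfies $\partial_l\alpha=1$. Solving at most $u$
linear equations in $u+1$ unknowns, we find a monic operator $\Pi_1$ of
order at most $u$ in $\partial_1$, with coefficients in $\Omega$, that
kills $E$. It is $\CC[\beta_1]$-linear, so it kills $E\,\CC[\beta_1]$. By
the Leibniz rule,
$$\Pi_1\bigl(g\,q(\beta_l)\bigr)=\sum_{i=0}^ug_{l,i}\,q^{(i)}(\beta_l),$$
where the $g_{l,i}$ depend linearly on $g$ and not on $q$. So $\Pi_1$ maps
$\sum_lE\,\CC[\beta_l]$ into $\sum_{l\ge2}E'\,\CC[\beta_l]$, for some $E'$
of dimension at most $su(u+1)$.

Repeat this with $\partial_2,\dots,\partial_s$. The composite
$\Pi=\Pi_s\cdots\Pi_1$ kills $\sum_lE\,\CC[\beta_l]$, and the sum $o$ of
the orders of its factors is bounded in terms of $s$ and $u$. Since all
$\partial_l\alpha$ equal $1$, there are $c_i\in\Omega$ such that, for
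every $q\in\CC[y]$,
$$\Pi\bigl(q(\alpha)\bigr)=q^{(o)}(\alpha)+\sum_{i<o}c_i\,q^{(i)}(\alpha).$$
If this vanished for $o+1$ independent polynomials, their Wronskian would
vanish at $\alpha$. But that Wronskian is a nonzero complex polynomial,
and $\alpha$ is transcendental.
\end{proof}

\begin{theorem}\label{bounded}
Let $X\in M_k(R)$ have symbol $V$. Suppose that for each $N$ one of the
roots $\theta_a$ is transcendental over $\CC(\beta)$ for every eigenvalue
$\beta\in\Omega$ of $V$. Then $\ind X$ is bounded.
\end{theorem}

\begin{proof}
We may discard finitely many $N$. After reordering coordinates,
$$X=Y+BC,\qquad Y=\diag(Y_1,\dots,Y_n),$$
where $B$ has block rows $\sqrt{\mu_i}\,B_i$ and $C$ has block columns
$\sqrt{\mu_i}\,C_i$. Here $Y_i,B_i,C_i$ have sizes $k\times k$,
$k\times d$, $d\times k$, and $d\ge1$ does not depend on $N$. For all but
boundedly many $i$ they are the values at $\xi_i$ of rational matrices
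$V,\tilde B,\tilde C$ of bounded degree. There are boundedly many
coefficients in these rational matrices, and boundedly many exceptional
values. So all entries of the $Y_i,B_i,C_i$ lie in a field $F$ with
$F_0\subset F\subset\CC$ and $\trdeg(F/F_0)\le\tau$, for some integer
$\tau$ independent of $N$.

\medskip\noindent\underline{\textsc{Reduction to a determinant:}}
For $x\in\CC^n$ put
$$f_x(\lambda)=\det\Bigl(I_d-\sum_ix_i\,C_i(\lambda-Y_i)^{-1}B_i\Bigr),$$
and let $\ord$ denote the order at $\lambda=0$, with $\ord0=\infty$. The
resolvent $S=(\lambda-Y)^{-1}$ has a pole of order at most $k$, so
$\ord f_\mu\ge-kd$. From
$(\lambda-X)^{-1}=S+SB(I_d-CSB)^{-1}CS$ and Cramer's rule we get
$$\ind X\le k(d+1)+\ord f_\mu.$$
It remains to bound $\ord f_\mu$. The product
$f_x\prod_{x_i\ne0}\det(\lambda-Y_i)$ is the characteristic polynomial of
a matrix with one block row of size $k$ for each nonzero $x_i$. Hence
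\begin{equation}\label{sparse}
\ord f_x\le ks\quad\text{if $x$ has at most $s$ nonzero coordinates.}
\end{equation}
We shall compare $\mu$ with such an $x$. Expand
$$C_i(\lambda-Y_i)^{-1}B_i=\sum_{j\ge-k}G_j(i)\lambda^j.$$
Each entry of $G_j$, as a function of $i$, is a vector of $F^n$. For
$h\ge0$ let $W_h\subset\CC^n$ be the span of the entries of the $G_j$ with
$j<h$. Then $\dim W_h\le d^2(h+k)$.

\medskip\noindent\underline{\textsc{Linear relations:}}
We claim that there is an integer $c$, independent of $h$ and $N$, such
that for each $h$ and all sufficiently large $N$,
\begin{equation}\label{inter}
\dim(W_h\cap L_N)\le c.
\end{equation}
Let $\tilde G_j$ be the Laurent coefficients of
$\tilde C(\lambda-V)^{-1}\tilde B$. This matrix is the quotient of a
polynomial matrix by a polynomial
$\lambda^{e'}(q_0(z)+q_1(z)\lambda+\cdots)$, with $e'\le k$, $q_0\ne0$,
and all degrees bounded. So, outside a set of indices $i$ of bounded size,
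$G_j(i)=\tilde G_j(\xi_i)$ for all $j$. For $j<h$, the matrix
$q_0^{h+k}\tilde G_j$ is polynomial of degree $O(h+1)$.

Suppose that the vector of values of $P\in L_N$ lies in $W_h$. Then $P$
agrees at all but boundedly many points with a linear combination $g$ of
the entries of the $\tilde G_j$, $j<h$. The numerator of $P-g$ has degree
$O(N+h)$. For large $N$ it has degree at most $\delta_N$ and vanishes at
$\sigma(\delta_N)=n/2$ points at least. By lemma \ref{points}, $P=g$ in
$\CC(z)$.

Decompose $\tilde C(\lambda-V)^{-1}\tilde B$ into partial fractions over
$\Omega$. There are at most $k$ coefficient matrices; let $E$ be the
$\CC$-span of their entries, so that $\dim E\le kd^2$. Expanding each
fraction at $0$ gives
$$g\in E+\sum_\beta E\,\CC[\beta^{-1}],$$
where $\beta$ runs over the nonzero eigenvalues of $V$. By (\ref{Pj}),
$P=\sum_a\omega_aq(\theta_a^{-1})$ for some $q\in\CC[y]$. Number the roots
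so that $\theta_1$ is the one in the hypothesis. Then
$$q(\theta_1^{-1})\in\omega_1^{-1}\Bigl(E+\sum_\beta E\,\CC[\beta^{-1}]
+\sum_{a\ge2}\omega_a\CC[\theta_a^{-1}]\Bigr).$$
Now $\theta_1^{-1}$ is transcendental over $\CC$, over each $\CC(\beta)$,
and over each $\CC(\theta_a)$ with $a\ge2$. By lemma \ref{wronski}, these
polynomials $q$ lie in a space whose dimension is bounded in terms of
$k,d,w$. This proves (\ref{inter}).

\medskip\noindent\underline{\textsc{Algebraic relations:}}
Let $K_h$ be the field generated over $F$ by the numbers
$\langle g,\mu\rangle$ with $g\in W_h\cap F^n$, and put
$$\df(h)=\dim W_h-\trdeg(K_h/F).$$
This is a nondecreasing sequence of nonnegative integers, since each new
basis vector adds at most one to the transcendence degree. The linear
forms given by $W_h$ span, on $\Lambda$, a space of dimension
$t=\dim W_h-\dim(W_h\cap L_N)$. With $\dim\Lambda-t$ further forms defined
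over $F$, they span the dual of $\Lambda$. Using lemma \ref{points}, we get
$$\dim\Lambda-\tau\le\trdeg(F(\mu)/F)\le\trdeg(K_h/F)+\dim\Lambda-t.$$
So $\df(h)\le c+\tau$ whenever (\ref{inter}) holds.

\medskip\noindent\underline{\textsc{Conclusion:}}
Put $h_0=0$ and $h_{i+1}=kd^2(h_i+k)+kd$. Take $N$ so large that
(\ref{inter}) holds for $h_{c+\tau+1}$. Then $\df(h_i)=\df(h_{i+1})$ for
some $i\le c+\tau$. Write $h=h_i$, $h'=h_{i+1}$ and $s=d^2(h+k)$, so that
$h'=ks+kd$. Choose a basis $g_1,\dots,g_u$ of $W_h$ in $F^n$, and extend
it to a basis $g_1,\dots,g_{u'}$ of $W_{h'}$ in $F^n$. Since
$\df(h)=\df(h')$, the numbers $\langle g_l,\mu\rangle$ with $u<l\le u'$
are algebraically independent over $K_h$.

In the determinant $f_x$ every entry has order at least $-k$. So the
coefficient of $\lambda^j$ in $f_x$, for $j\le ks$, involves only the
$G_{j'}$ with $j'\le ks+k(d-1)<h'$. It is therefore a polynomial over $F$
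in $\langle g_1,x\rangle,\dots,\langle g_{u'},x\rangle$.

Suppose that $\ord f_\mu>ks$. These polynomials then vanish at $x=\mu$. By
algebraic independence, they vanish at every $x$ such that
$$\langle g_l,x\rangle=\langle g_l,\mu\rangle\qquad(1\le l\le u).$$
This linear system has a solution with at most $u\le s$ nonzero
coordinates, which contradicts (\ref{sparse}). Hence
$\ord f_\mu\le ks\le h_{c+\tau+1}$, a bound independent of $N$.
\end{proof}

\begin{corollary}\label{small}
If $1\le k<w$, every $X\in M_k(R)$ has bounded index.
\end{corollary}

\begin{proof}
A symbol of $X$ has at most $k$ eigenvalues $\beta$ for each $N$. By
definition \ref{separated}, at most one root $\theta_a$ is algebraic over
each $\CC(\beta)$. So some root remains, and theorem \ref{bounded} applies.
\end{proof}

\begin{theorem}\label{obstruction}
Let $U$ be separated of width $w$, and let $0\le k<w$.
\begin{enumerate}
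\item No square matrix over $\cF_k$ has the same rank as $M^D$ at all
inputs.
\item For any $f_1,\dots,f_t\in\cF_k^0$ there are inputs
$\bA(\varepsilon)$ of a fixed size, continuous in
$\varepsilon\in[0,\varepsilon_0)$, such that each $f_i(\bA(\varepsilon))$
is continuous in $\varepsilon$, while
$\|M(\bA(\varepsilon))^D\|\to\infty$ as $\varepsilon\to0^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Consider the functions $f$ for which the sequence $f(\bA_N)$ lies in
$R$. They satisfy (F1), and (F2) by lemma \ref{ring}. In (F4),
$\ind X(\bA_N)$ is bounded by corollary \ref{small}. So the resulting
sequence is a finite sum $\sum_\nu c_\nu f_\nu(\bA_N)$, where the $c_\nu$
are scalar sequences of zeros and ones, and it lies in $R$. Hence
$(f(\bA_N))_N\in R$ for all $f\in\cF_k$, and lemma \ref{ring} concludes.

2. We now vary the weights. Call a family of matrices $Y_N(\mu')$
\emph{steady} if there are finitely many $a,b_l,c_l\in\Delta$, and
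subspaces $Z_N\subset\CC^n$ of bounded dimension, such that for each $N$
$$Y_N(\mu')=a+\sum_lb_lJ'c_l$$
for all positive $\mu'$ close enough to $\mu$ with
$\mu'-\mu\in Z_N^\perp$. We call these $\mu'$ admissible; the spaces $Z_N$
may be enlarged finitely many times. We show that $f(\bA_N(\mu'))$ is
steady for every $f\in\cF_k^0$.

This is clear for (F1), for sums and for adjoints. For products it follows
from $J'cbJ'=\langle cb,\mu'\rangle J'$, once the finitely many vectors
$cb$ that occur have been added to $Z_N$.

Next, a steady family that vanishes at $\mu$ vanishes at all admissible
$\mu'$, after $Z_N$ is enlarged. Indeed, its entries are
$a_i\delta_{ij}+\sqrt{\mu'_i\mu'_j}\,K_{ij}$, where
$K_{ij}=\sum_l(b_l)_i(c_l)_j$. Vanishing at $\mu$ forces $K$ to be
diagonal. Since $K$ has bounded rank, boundedly many $K_{ii}$ are nonzero,
and it suffices to require $\mu'_i=\mu_i$ for these $i$.

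Let $X$ be a square matrix of steady families. By lemma \ref{ring},
$X(\mu)^+$ has entries in $R$. Write them in the form $a+\sum bJc$ and
replace $J$ by $J'$, to obtain a steady matrix $Y$. The four Penrose
equations for $X$ and $Y$ hold at $\mu$. By the previous paragraph they
hold at admissible $\mu'$. So $X^+$ is steady, which settles (F2).

In (F4), $\ind X(\mu)\le\nu_0$ for some $\nu_0$ independent of $N$. For
$j\le\nu_0+1$ the idempotents $X^j(X^j)^+$ are steady, hence continuous
in admissible $\mu'$, hence of constant rank near $\mu$. So
$\ind X(\mu')=\ind X(\mu)$ for admissible $\mu'$. The result of (F4) is
again a finite sum $\sum_\nu c_\nu f_\nu$, and it is steady.

Choose now $Z_N$ suitable for all of $f_1,\dots,f_t$, and fix $N$ with
$\dim L_N>2\dim Z_N$. There is a real vector $y\in Z_N^\perp$ outside
$L_N^\perp$. Put $\bA(\varepsilon)=\bA_N(\mu+\varepsilon y)$. The
$f_i(\bA(\varepsilon))$ are continuous for small $\varepsilon$. By
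(\ref{charpoly}), the multiplicity of the eigenvalue $0$ of
$M(\bA(\varepsilon))$ is strictly smaller for $\varepsilon>0$ than for
$\varepsilon=0$. So a nonzero eigenvalue tends to $0$, and its reciprocal
is an eigenvalue of the Drazin inverse.
\end{proof}

\section{Formulas for Drazin inverses and the classical problems}

We can now decide the question for every pattern and every order.

\begin{theorem}\label{main}
Let $\Gamma$ be a pattern on $r$ vertices, $M=M_\Gamma$ and $k\ge0$. The
following are equivalent, all relations being required at all inputs:
\begin{enumerate}
\item $k\ge w(\Gamma)$;
\item $\ind M\le\Phi(\ind X_1,\dots,\ind X_t)$ for some $t\ge0$, some
$X_1,\dots,X_t$ in $M_k(\cF_k)$ and some function $\Phi:\NN^t\to\NN$;
\item $M^D$ is the inverse of $M$ along an element of $M_r(\cF_k)$;
\item $M^D\in M_r(\cF_k)$;
\item some square matrix over $\cF_k$ has the same rank as $M^D$;
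\item $M^D=\Psi_n(f_1,\dots,f_t)$ for some $f_1,\dots,f_t\in\cF_k^0$,
where for each size $n$ the map $\Psi_n$ is continuous on the set of
values of $(f_1,\dots,f_t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$[1.\Rightarrow2.]$ We use disjoint walks, as in Poljak's work on the rank
of powers of a matrix with given pattern \cite{Poljak}. After a
permutation, $M$ is block triangular, with one diagonal block $M_H$ for
each strongly connected component $H$. It suffices to bound each
$\ind M_H$. If $H$ has no cycle, then $M_H=0$. Otherwise let $p=p(H)$ and
$w=\rho(H)/p\le k$. The vertices of $H$ fall into $p$ cyclic classes, each
edge going from one class to the next. Fix a multiple $j\ge2^r$ of $p$.
Then $M_H^j$ is block diagonal, with one block for each class.

Fix a class. We claim that there cannot be $w+1$ walks of length $j$ in
$H$ that start in this class and occupy distinct vertices at each time.
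If there were, the set of occupied vertices would be the same at two
times, which differ by some $pq$ with $q\ge1$. The edges used between
these times form a multigraph with $(w+1)pq$ edges. In it each vertex has
equal in-degree and out-degree, at most $q$. Add artificial loops to make
all degrees equal to $q$. By K\"onig's theorem on regular bipartite
multigraphs, the result splits into $q$ permutations. One of them has at
least $(w+1)p$ genuine edges. These form disjoint cycles of $H$ covering
more than $\rho(H)$ vertices, a contradiction.

By Menger's theorem, applied to the graph of pairs (vertex, time), some
set of at most $w$ such pairs meets every walk of length $j$ starting in
the class. Cut each walk at its first visit to this set. This writes the
corresponding block of $M_H^j$ as $BC$, where $B$ has at most $w$ block
columns, and the blocks of $B$ and $C$ are polynomials in the $A_l$. So
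$CB$ has at most $k$ block rows, and $\ind BC\le\ind CB+1$. Finally
$\ind M_H\le j\ind M_H^j$.

$[2.\Rightarrow3.]$ By repeated use of (F4), the power of $M$ with
exponent $\Phi(\ind X_1,\dots,\ind X_t)$ lies in $M_r(\cF_k)$. The inverse
of $M$ along it is $M^D$.

$[3.\Rightarrow4.\Rightarrow5.]$ The first implication is (\ref{along}),
and the second is trivial.

$[1.\Rightarrow6.]$ Starting from 1, the steps above use only constant
scalars. So the blocks of $M^D$ are themselves in $\cF_k^0$.

$[5.\text{ or }6.\Rightarrow1.]$ Suppose that a component $H$ has
$w=\rho(H)/p(H)>k$. Substituting $0$ for the blocks outside $H$ turns
formulas into formulas, so we may assume $\Gamma=H$. Put $p=p(H)$ and
$\rho=\rho(H)$. Let $U$ be the matrix with a variable $z_l$, $l\ge1$, on
each edge, where $z_1$ lies on a family of disjoint cycles covering $\rho$
vertices. By theorem \ref{obstruction}, it suffices to show that $U$ is
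separated of width $w$.

The polynomial $\chi(x)=\det(I-xU)$ has one monomial for each family of
disjoint cycles. So it is a polynomial in $x^p$ of degree $\rho$ in $x$,
and $\det(\lambda-U)=\lambda^{r-\rho}Q(\lambda^p)$, with $Q$ monic of
degree $w$ and $\partial Q(0)\ne0$.

Suppose that $\det(I-U)=fg$. The determinant has total degree one in the
variables of any given row. So these variables occur in just one of $f$
and $g$; colour the corresponding vertex by that factor. If we set all
variables outside a given cycle to zero, the determinant becomes
$1-\prod z_l$, the product being taken over the cycle. This is
irreducible, so the vertices of the cycle have the same colour. By strong
connectivity all vertices have the same colour, and $f$ or $g$ is
constant. Thus $\det(I-U)$ is irreducible. The substitution
$z_l\mapsto xz_l$ is an automorphism of $\CC[z,x,x^{-1}]$, and
$\chi(0)=1$. So $\chi$ is irreducible in $\CC[z,x]$, and over $\CC(z)$ by
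Gauss's lemma. It follows that $Q$ is irreducible.

Suppose finally that two roots $\theta_a,\theta_b$ of $Q$ are
algebraically dependent. Let $\mathcal E$ be the extension to $\Omega$ of
$\sum_lz_l\,\partial/\partial z_l$. The polynomial $Q(y)$ is homogeneous
when $y$ has weight $p$, and its roots are simple. Hence
$\mathcal E\theta=p\theta\ne0$ for each root $\theta$, and $\mathcal E$
kills $\theta_b/\theta_a$. If this ratio were not constant, $\theta_a$
would be algebraic over $\CC(\theta_b/\theta_a)$ and would be killed by
$\mathcal E$. So $\theta_b=\zeta^p\theta_a$ with $\zeta\in\CC$, $\zeta\ne0$.
The irreducible polynomials $\chi(x)$ and $\chi(\zeta x)$ then have a
common root and the same constant term, so they are equal. Thus
$\zeta^\ell=1$ for every cycle length $\ell$. Hence $\zeta^p=1$ and
$\theta_a=\theta_b$.
\end{proof}

The problems of Campbell and Meyer \cite{CM} and of Campbell
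\cite{Campbell} are special cases of the results above.

\begin{corollary}\label{CMcor}
\leavevmode
\begin{enumerate}
\item There is no formula of order $1$ for the Drazin inverse of
$$\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
\begin{pmatrix}A&B\\C&0\end{pmatrix}\qquad\text{or}\qquad
\begin{pmatrix}A&B\\I&0\end{pmatrix}.$$
\item $M_\Gamma^D$ has a formula of order $1$ if and only if, within each
strongly connected component of $\Gamma$, all cycles have the same length
and any two of them meet.
\item For every $k$, the Drazin inverse of the general $(k+1)\times(k+1)$
block matrix has no formula of order $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two patterns have $p=1$ and $\rho=2$. For the third matrix take
$U=\left(\begin{smallmatrix}z_2&z_1\\1&0\end{smallmatrix}\right)$. Then
$Q=y^2-z_2y-z_1$ is the generic quadratic, so $U$ is separated of width
$2$ and theorem \ref{obstruction} applies. The condition in 2 says that
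$\rho(H)=p(H)$ for each component with a cycle. The pattern in 3 has width
$k+1$.
\end{proof}

\begin{example}
Among $2\times2$ patterns, a formula of order $1$ exists exactly when
$B=0$, or $C=0$, or $A=D=0$. So the results of \cite{MR}, \cite{HS} and
\cite{COD} already cover all the solvable ones. The $r\times r$ block
tridiagonal pattern with zero diagonal has width $\lfloor r/2\rfloor$. It
has a formula of order $1$ for $r\le3$, and none for $r\ge4$.
\end{example}

\begin{remark}
Square matrices of the same size have the same rank exactly when they lie
in the same $\mathcal D$-class. So for $k<w(\Gamma)$, a formula of order
$k$ cannot locate even the $\mathcal D$-class in which $M$ has to be
inverted. In particular there is no such formula for the idempotent
$MM^D$, or for any outer inverse of $M$ with the same range as $M^D$.
\end{remark}

We turn to sums and products. Here $(A+B)^D$ is trivially a formula of
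order $1$, and the question is whether it can be reduced to other Drazin
inverses. An \emph{expression} is a finite term formed from $A$, $B$ and
complex constants by sums, products, adjoints, Moore--Penrose inverses and
Drazin inverses. Its \emph{shadow} is the element of $\CC(z_1,z_2)$
obtained by replacing $A,B$ by commuting real variables $z_1,z_2$, and
both inverses by $g\mapsto1/g$, with $1/0=0$. We call an expression $X$
\emph{$\theta$-free} if neither $X$, nor any subexpression whose Drazin
inverse is taken in $X$, has as its shadow a nonconstant rational function
of $\theta$.

\begin{theorem}\label{sum}
There is no formula for $(A+B)^D$ in which {\rm(F3)} and {\rm(F4)} are
applied only to $(z_1+z_2)$-free expressions. There is no formula for
$(AB)^D$ in which they are applied only to $z_1z_2$-free expressions.
\end{theorem}

\begin{proof}
Take $U=(z_1+z_2)$ in the first case and
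$U=\left(\begin{smallmatrix}0&z_1\\z_2&0\end{smallmatrix}\right)$ in the
second. Both are separated of width $1$, with root $\theta=z_1+z_2$ or
$\theta=z_1z_2$. Since $\CC(z_1,z_2)=\CC(\theta)(z_2)$, the field
$\CC(\theta)$ is algebraically closed in $\CC(z_1,z_2)$. So $\theta$ is
transcendental over $\CC(g)$ for every $g\in\CC(z_1,z_2)$ outside
$\CC(\theta)\setminus\CC$.

The diagonal matrix units satisfy $E_{ii}=\mu_i^{-1}E_{ii}JE_{ii}$. So
$\cI$ contains the diagonal sequences with boundedly many nonzero entries,
and evaluation at the points $\xi_i$ gives a homomorphism
$\CC(z)\to R/\cI$ that respects the involutions. We claim that each
subexpression of a $\theta$-free expression, evaluated at the test inputs,
lies in $R$ and has the same image in $R/\cI$ as its shadow; the shadow is
then a symbol. We argue by induction. Sums, products and adjoints are
clear. A Moore--Penrose inverse lies in $R$ by lemma \ref{ring}. When a
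Drazin inverse is taken, the index is bounded by theorem \ref{bounded}, so
by (\ref{power}) it is a Drazin inverse in the ring $R$. In both cases the
element being inverted has zero or invertible image in $R/\cI$, and the
defining equations force the required image for its inverse.

By the claim and theorem \ref{bounded}, every $\theta$-free expression has
bounded index at the test inputs. As in the proof of theorem
\ref{obstruction}, the formulas in question therefore take their values in
$R$. But $(A+B)^D=M^D$ in the first case, and $\diag((AB)^D,(AB)^D)$ has
the same rank as $M^D$ in the second. Lemma \ref{ring} excludes both.
\end{proof}

For instance, the Drazin inverses and indices of all words in
$A,B,A^*,B^*$, together with those of $A-B$ and $I+A^DB$, are not enough to
express $(A+B)^D$.

We end with a consequence for rings. It shows that the phenomenon found by
Ced\'o and Rowen \cite{CR} occurs among regular rings, and that it can
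first appear at any matrix size.

\begin{theorem}
For every $k\ge1$ there is a ring $R$ with involution such that all square
matrices over $R$ are Moore--Penrose invertible, $M_k(R)$ is strongly
$\pi$-regular, and $M_{k+1}(R)$ is not.
\end{theorem}

\begin{proof}
Let $U$ be the generic $(k+1)\times(k+1)$ matrix, which is separated of
width $k+1$ by the proof of theorem \ref{main}, and let $R$ be the
associated ring. Lemma \ref{ring} gives the Moore--Penrose inverses. By
corollary \ref{small} and (\ref{power}), every element of $M_k(R)$ has a
Drazin inverse in $M_k(R)$. A Drazin inverse of $(M(\bA_N))_N$ in
$M_{k+1}(R)$ would be the sequence $(M(\bA_N)^D)_N$, and lemma \ref{ring}
excludes this.
\end{proof}

\end{document}
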